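\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Differential analysis of matrix $k$-tone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hansen and Tomiyama showed that positivity of an $n\times n$ Hankel matrix of derivatives is necessary and locally sufficient for matrix convexity of order $n$. We extend their theorem to matrix $k$-tone functions for every $k$, convexity being the case $k=2$. The correct size of the Hankel matrix turns out to be
$N=1+\sum_{i=1}^{n-1}\min(i,\lceil k/2\rceil)$.
This exceeds $n$ as soon as $k,n\ge3$, so the necessary condition of Franz, Hiai and Ricard is then not even locally sufficient, and the functions are smoother than was known. We also find the possible degrees of matrix $k$-tone polynomials. For $k\le4$, and for $n=2$, we prove that the condition is globally sufficient. This characterizes the matrix $3$-tone and $4$-tone functions of every order.
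\end{abstract}

\section{Introduction}

Let $I$ be an open interval, and let $k\ge1$ and $n\ge2$ be integers. Following Franz, Hiai and Ricard \cite{FHR}, we call a function $f\colon I\to\mathbf R$ (matrix) \emph{$k$-tone of order $n$} if the divided differences of order $k$ of
\[
s\mapsto f(A+sB)\qquad s\in[0,1]
\]
are positive semi-definite whenever $A$ and $B\ge0$ are Hermitian $n\times n$ matrices such that $A$ and $A+B$ have their spectra in $I$. For $k=1$ this is L\"owner's $n$-monotonicity \cite{Lo}, and for $k=2$ it is Kraus' $n$-convexity \cite{Kr}. By \cite[Proposition 2.6]{FHR} it is equivalent to require that $f\in C^k(I)$ and
\begin{equation}\label{def}
\frac{d^k}{ds^k}f(A+sB)\Big|_{s=0}\ge0
\end{equation}
for every $A$ with spectrum in $I$ and every $B\ge0$. By continuity it is enough to verify (\ref{def}) for a dense set of pairs $A,B$.

We keep $k$ fixed and consider the Hankel matrices
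\[
H_m(f;t)=\left(\frac{f^{(i+j+k)}(t)}{(i+j+k)!}\right)_{i,j=0}^{m-1}.
\]
For continuous $f$ we write $H_m(f)\ge0$ if $c^TH_m(f;\cdot)c$ is a non-negative distribution on $I$ for each $c\in\mathbf R^m$. If $f\in C^{2m+k-2}(I)$, this says that $H_m(f;t)$ is positive semi-definite for all $t$. Both this condition and $k$-tonicity of order $n$ survive convolution with a non-negative mollifier (on a slightly smaller interval) and locally uniform limits. In proving that one of them implies the other we may thus take $f$ to be smooth.

It is convenient to encode divided differences by rational functions, as Hein\"avaara does in \cite{He2}. If $D(z)=(z-t_0)\cdots(z-t_d)$ has its zeros in $I$, and $p$ is a polynomial of degree at most $d$, we put
\[
\langle f,p/D\rangle=[t_0,\dots,t_d]_{fp}\qquad f\in C^d(I).
\]
This number is continuous in the nodes and in the coefficients of $p$. For a polynomial $f$ it is the sum of the residues of $fp/D$. By approximation, $\langle f,r\rangle$ therefore depends only on the rational function $r$, and it is linear in $r$. Cauchy's formula and the same approximation give
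\begin{equation}\label{r}
\frac1{k!}\frac{d^k}{ds^k}\,v^*f(A+sB)v\Big|_{s=0}=\langle f,r\rangle,
\qquad r(z)=v^*R(BR)^kv,
\end{equation}
where $R=(z-A)^{-1}$ and $v\in\mathbf C^n$. For $k=1,2$ the next lemma is in \cite{He2}, and the proof is the same in general.

\begin{lemma}\label{hankel}
Let $f$ be smooth and $m\ge0$. Then $H_{m+1}(f)\ge0$ if and only if $\langle f,p/D\rangle\ge0$ for all monic $D$ of degree $2m+k+1$ with zeros in $I$ and all polynomials $p\ge0$ on $\mathbf R$ of degree at most $2m$.
\end{lemma}

\begin{proof}
Such a $p$ is a sum of squares of real polynomials $q$ of degree at most $m$. If $q(z)=\sum_{i=0}^m c_i(z-t)^{m-i}$, then
\[
\frac{(fq^2)^{(2m+k)}(t)}{(2m+k)!}=\Bigl\langle f,\frac{q^2}{(z-t)^{2m+k+1}}\Bigr\rangle=c^TH_{m+1}(f;t)c.
\]
By the mean value theorem for divided differences, $\langle f,q^2/D\rangle$ equals this number for some $t\in I$.
\end{proof}

\subsection{Differential conditions}

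Dobsch \cite{Db} and Donoghue \cite{Do} characterized $n$-monotonicity by the condition $H_n(f)\ge0$. For $k=2$, Hansen and Tomiyama \cite[Theorem 1.2]{HT}, see also \cite{HT2}, proved that $H_n(f)\ge0$ is necessary for $n$-convexity, and that definiteness of $H_n(f;t_0)$ is sufficient near $t_0$. They obtained global sufficiency for $n=2$, and Hein\"avaara \cite{He1} obtained it for all $n$. For general $k$, Franz, Hiai and Ricard \cite[Theorem 2.1]{FHR} showed that a $k$-tone function of order $n$ is of class $C^{2n+k-4}$ and satisfies $H_n(f)\ge0$. An extension of the methods of \cite{He1} to general $k$ is announced at the end of that paper, but we know of no published characterization for any $k\ge3$.

One might expect $H_n$ to govern the problem for all $k$, but it does not. Throughout the paper we set
\[
l=\lceil k/2\rceil,\qquad M=\sum_{i=1}^{n-1}\min(i,l)=\sum_{j=1}^{\min(l,n)}(n-j),\qquad N=M+1.
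\]
Thus $N=n$ for $k\le2$, while $N=2n-2$ for $k=3,4$, and $N=\binom n2+1$ for $k\ge2n-3$.

\begin{theorem}\label{main}
Let $k\ge1$ and $n\ge2$, and let $f$ be a continuous real function on an open interval $I$.
\begin{enumerate}
\item[(1)] If $f$ is $k$-tone of order $n$, then $H_N(f)\ge0$. In particular $f$ is of class $C^{2N+k-4}$, and $f^{(2N+k-4)}$ is convex.
\item[(2)] If $f\in C^{2l(n-1)+k}(I)$ and $H_N(f;t_0)$ is positive definite, then $f$ is $k$-tone of order $n$ in an open interval containing $t_0$.
\item[(3)] If $k\le4$ or $n=2$, then $f$ is $k$-tone of order $n$ in $I$ if and only if $H_N(f)\ge0$.
\end{enumerate}
\end{theorem}

For $k=2$ parts (1) and (2) reduce to the theorem of Hansen and Tomiyama, and part (3) to that of Hein\"avaara. The three parts are proved in Sections 2, 3 and 4. We have not been able to prove (3) when both $k\ge5$ and $n\ge3$. In that range we obtain global sufficiency only for a larger Hankel matrix, see Proposition~\ref{large}.

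\subsection{Polynomials and gaps}

The following use of moment matrices goes back to \cite{HJT,HT}.

\begin{proposition}\label{poly}
Let $I$ be bounded and $m>k$. There is a polynomial of degree $m$ which is $k$-tone of order $n$ in $I$ if and only if $m\ge2M+k$.
\end{proposition}

\begin{proof}
Put $f_m(t)=\sum_{j=0}^{m-k}t^{j+k}/(j+1)$. If $m\ge2M+k$, then $H_N(f_m;0)$ is a Hilbert matrix and hence positive definite. By Theorem~\ref{main}(2) the polynomial $f_m$ is $k$-tone of order $n$ near $0$, and an increasing affine change of variable transfers it to $I$.

Suppose that $f$ has degree $m=k+d$ with $0<d<2M$, and put $i=\lfloor d/2\rfloor+1\le M$. The entry $(i,i)$ of $H_N(f;t)$ vanishes, while the entry $(i,d-i)$ does not. So the matrix is not positive semi-definite, and Theorem~\ref{main}(1) applies.
\end{proof}

\begin{corollary}
In each bounded interval there is a polynomial which is $k$-tone of order $n$, but is not $k$-tone of order $n+1$ in any subinterval. Moreover, $N$ cannot be increased in part (1) of Theorem~\ref{main}, nor decreased in part (2).
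\end{corollary}

\begin{proof}
Since $M$ increases strictly with $n$, a $k$-tone polynomial of order $n$ and degree $2M+k$ lies in the gap. By the last proof its matrix $H_{N+1}$ is nowhere positive semi-definite. The polynomial $f_{2M+k-1}$ is not $k$-tone of order $n$ in any interval, although its matrix $H_{N-1}$ is positive definite at $0$.
\end{proof}

For example, let $k=n=3$ and $f(t)=t^3+t^4/2+t^5/3+t^6/4+t^7/5$. The matrix $H_3(f;t)$ of \cite{FHR} is positive definite near $0$, but there is no interval in which $f$ is $3$-tone of order $3$.

\section{Necessity}

We shall obtain all the functions $q^2/(z-t)^{2M+k+1}$ with $\deg q\le M$ as limits of the functions $r$ in (\ref{r}). We start in dimension one and add one weakly coupled dimension at a time. Each new dimension accounts for one term $\min(i,l)$ of $M$. All matrices and vectors in this section are real.

\subsection{Perturbations of rank one}

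\begin{lemma}\label{jet}
Let $Y(t)$ be a symmetric matrix and $e(t)$ a unit vector, both analytic near $t=0$, such that $Ye=\sigma e$ and $\sigma(0)$ is a simple eigenvalue of $Y(0)$. Let $p\ge1$, let $\alpha,g_0,\dots,g_{p-1}$ be analytic scalar functions with $g_j(0)\ne0$, and let $h$ be a vector. Put $Y_c=Y-cc^T/t$. There is a sequence of vectors $c\to0$, and there are numbers $\gamma_j$ depending on $c$, such that the principal part at $0$ of
\[
V=\sum_{j=0}^{p-1}\gamma_j\,g_j\,Y_c^{\,j}\,\frac ct
\]
converges to the principal part of $t^{-p}\alpha e+h/t$.
\end{lemma}

\begin{proof}
The component of $h$ along $e(0)$ can be absorbed into $\alpha$, so we assume $h\perp e(0)$. By a diagonal argument we may also assume $\alpha(0)\ne0$. Choose an analytic orthonormal basis of $e(t)^\perp$, and let $F(t)\in e(t)^\perp$ have the coordinate vector $F_0+F_1t+\dots+F_{p-1}t^{p-1}$. We take $F_{p-1}$ to be the coordinate vector of $h/\alpha(0)$ at $t=0$, and regard $F_0,\dots,F_{p-2}$ as unknowns. Put $E=e+F$ and $a=E(0)$. The vector $a-(e^Ta)E$ is orthogonal to $e$ and vanishes at $t=0$. As $Y-\sigma$ is invertible on $e^\perp$, we may consider the equation
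\[
F\equiv\delta\,(a^TE)\,(Y-\sigma)^{-1}\,\frac{a-(e^Ta)E}{t}\pmod{t^{p-1}}.
\]
It says that $(F_0,\dots,F_{p-2})$ is $\delta$ times a polynomial function of itself. For small $\delta>0$ the implicit function theorem gives a solution of size $O(\delta)$. (For $p=1$ there is nothing to solve.) Set $c=\sqrt\delta\,a$. Multiplication by $t(Y-\sigma)$ gives
\begin{equation}\label{eig}
tY_cE=\kappa E+O(t^p),\qquad\kappa=t\sigma-\delta(a^TE)(e^Ta),\qquad\kappa(0)\ne0.
\end{equation}

We claim that for $j=0,\dots,p-1$
\[
Y_c^{\,j}c/t=t^{-j-1}\alpha_jE+\text{an analytic vector},
\]
where $\alpha_j$ is analytic and $\alpha_j(0)\ne0$. For $j=0$ take $\alpha_0=\sqrt\delta$. The induction step follows from (\ref{eig}), since $Y_c$ maps an analytic vector to a multiple of $c/t$ plus an analytic vector. By solving a triangular system we can therefore choose the $\gamma_j$ so that $V$ and $t^{-p}\alpha E$ have the same principal part. As $\delta\to0$ it tends to that of $t^{-p}\alpha e+h/t$.
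\end{proof}

\subsection{Divided differences with multiple nodes}

\begin{proposition}\label{nec}
Let $f$ be smooth and $k$-tone of order $n$, and put $p_i=\min(i,l)$. Then
\[
\Bigl\langle f,\ \frac{q(z)^2}{(z-a)^{k+1}\prod_{i=1}^{n-1}(z-y_i)^{2p_i}}\Bigr\rangle\ge0
\]
for all $a,y_1,\dots,y_{n-1}\in I$ and all real polynomials $q$ of degree at most $M$.
\end{proposition}

\begin{proof}
By continuity we may take the $y_i$ distinct. By a \emph{pencil} we mean a symmetric matrix function $Y(z)=zY_1-Y_0$ such that $Y_1>0$ and the zeros of $\det Y$ lie in $I$. For $0\le d\le n-1$, a \emph{$d$-pair} $(Y,u)$ consists of a pencil of size $n-d$ and a vector function $u=u_0+u_1+\dots+u_d$ of the following form. The vector $u_0$ is constant, and for $i\ge1$ the function $u_i$ is the principal part at $y_i$ of
\[
\frac{\alpha_i(z)e_i(z)}{(z-y_i)^{p_i}}+\frac{h_i}{z-y_i}.
\]
Here $h_i$ is any vector, $\alpha_i$ and $e_i$ are analytic near $y_i$, and $e_i(z)$ is a unit eigenvector of $Y(z)$ whose eigenvalue $\sigma_i(z)$ is simple. We prove by induction on $d$ that
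\begin{equation}\label{claim}
\langle f,u^TY^{-k-1}u\rangle\ge0\qquad\text{for every $d$-pair }(Y,u).
\end{equation}
The proposition is the case $d=n-1$, with $Y=z-a$ and $u=q/\prod(z-y_i)^{p_i}$.

For $d=0$ put $B=Y_1^{-1}$, $A=B^{1/2}Y_0B^{1/2}$ and $v=B^{1/2}u$. Then $u^TY^{-k-1}u$ is the function $r$ in (\ref{r}), and (\ref{claim}) holds by assumption.

Now let $(Y,u)$ be a $d$-pair with $d\ge1$, and write $y=y_d$ and $p=p_d$. We shall use that
\[
p\le d\qquad\text{and}\qquad 2p-2<k.
\]
Apply Lemma~\ref{jet} to $u_d$, with $t=z-y$ and $g_j=\prod_{i=1}^j(z-y_i)^{-1}$. The resulting function $V$ is rational and vanishes at infinity. Hence $V=V'+V''$, where the principal part $V'$ at $y$ tends to $u_d$ as $c\to0$, and $V''$ is a sum of simple fractions with poles among $y_1,\dots,y_{d-1}$.

For $\eta>0$ let $J=\operatorname{diag}(1,\dots,1,\eta)$, and define a matrix function $\tilde Y$ of size $n-d+1$ by
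\[
J(\tilde Y(z)-s)J=X_\eta(z,s)=\begin{pmatrix}Y(z)-s&c\\ c^T&z-y-\eta^2s\end{pmatrix}.
\]
The zeros of $\det\tilde Y$ do not depend on $\eta$, and they lie in $I$ when $c$ is small. So $\tilde Y$ is a pencil.

Let $i<d$. For $c=0$, $\eta=0$ and $z=y_i$, the number $\sigma_i(y_i)$ is a simple root of $\det X_\eta(z,s)$. This root, and a corresponding null vector $\xi_i$ of $X_\eta$, thus extend analytically to nearby $(z,c,\eta)$, with $\xi_i=(e_i(z),0)$ for $c=0$, $\eta=0$. For small $c$ and $\eta>0$, the vector $J\xi_i$ is an eigenvector of $\tilde Y(z)$ with a simple eigenvalue. Let $\tilde u_i$ be the principal part at $y_i$ of
\[
\frac{\alpha_iJ\xi_i}{(z-y_i)^{p_i}}+\frac{(h_i,0)}{z-y_i}.
\]
As $\eta\to0$, the function $J\tilde u_i$ tends to a function $(u_i^c,0)$, and $u_i^c\to u_i$ as $c\to0$. We define
\[
w(z,s)=\sum_{j=0}^{p-1}s^jw_j(z)=\Bigl(u_0-V'',\ -\frac1\eta\sum_{j=0}^{p-1}\gamma_jg_js^j\Bigr)+\sum_{i=1}^{d-1}\tilde u_i
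\]
and $\tilde u=\sum_j\tilde Y^jw_j$. For $j\ge1$ the term $\tilde Y^jw_j$ is bounded at infinity, and its only poles are simple ones among $y_1,\dots,y_j$. Since $j\le d-1$, it follows that $(\tilde Y,\tilde u)$ is a $(d-1)$-pair. The function $\tilde r=\tilde u^T\tilde Y^{-k-1}\tilde u$ therefore satisfies $\langle f,\tilde r\rangle\ge0$.

Since $(\tilde Y-s)^{-1}=\sum_m s^m\tilde Y^{-m-1}$ and $2p-2<k$, the function $\tilde r$ is the coefficient of $s^k$ in
\[
w^T(\tilde Y-s)^{-1}w=(Jw)^TX_\eta^{-1}(Jw).
\]
We fix $c$ and let $\eta\to0$. Taking the Schur complement of the last entry of $X_0$, we find the limit
\[
\frac1{z-y}\Bigl(\sum_j\gamma_jg_js^j\Bigr)^2+\hat w^T(Y_c-s)^{-1}\hat w,
\]
where
\[
\hat w=u_0-V''+\sum_{i=1}^{d-1}u_i^c+\sum_j\gamma_jg_js^j\frac c{z-y}.
\]
The first term has degree less than $k$ in $s$. In the second term the coefficient of $s^k$ is, as before, $\hat u^TY_c^{-k-1}\hat u$, where $\hat u$ is obtained from $\hat w$ by replacing $s$ with $Y_c$. That is,
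\[
\hat u=u_0+\sum_{i=1}^{d-1}u_i^c+V',
\]
which tends to $u$ as $c\to0$. So $\tilde r(z)\to u^TY^{-k-1}u$ for all large $z$, when first $\eta$ and then $c$ tends to zero.

Each $\tilde r$ is a proper fraction whose denominator may be taken to be the monic multiple of $\det X_0(z,0)^{k+1}\prod_{i<d}(z-y_i)^{2p_i}$. These denominators have a fixed degree and converge to a polynomial with zeros in $I$. The numerators then converge too, and so does $\langle f,\tilde r\rangle$. This proves (\ref{claim}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
For smooth $f$ we take $a=y_1=\dots=y_{n-1}=t$ in Proposition~\ref{nec} and obtain $H_N(f;t)\ge0$, as in Lemma~\ref{hankel}. The general case follows by regularization. The last diagonal entry shows that the distribution $f^{(2N+k-2)}$ is non-negative, so $f^{(2N+k-4)}$ is a convex function.
\end{proof}

\section{Local sufficiency}

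Let $A=\operatorname{diag}(a_1,\dots,a_n)$ and $B>0$, and put $\chi(z)=\det(z-A)$. We introduce the vector function
\[
u(z)=\begin{cases}(B^{1/2}RB^{1/2})^lB^{-1/2}v&\text{if }k=2l-1,\\ (BR)^lv&\text{if }k=2l.\end{cases}
\]
Then $\chi^lu$ is a polynomial of degree at most $l(n-1)$. For real $z$ the function in (\ref{r}) is
\begin{equation}\label{squares}
r(z)=\sum_{\nu=1}^n\frac{|u_\nu(z)|^2}{E_\nu(z)},
\end{equation}
where $E_\nu=1$ for odd $k$ and $E_\nu=z-a_\nu$ for even $k$. We show that the first $M+1$ terms in the expansion of $u$ at infinity control all the others, uniformly in $B$.

\subsection{An estimate for Taylor coefficients}

In this subsection $|\cdot|$ is the Euclidean norm or the operator norm, and $\|\cdot\|$ is its supremum over the disc $|\lambda|\le1$.

\begin{lemma}\label{doubling}
There is a constant $C$, depending only on $n$ and $l$, with the following property. Let $|A|\le1/5$ and $B>0$, and let $Y(\lambda)$ be either $B^{-1/2}(1-\lambda A)B^{-1/2}$ or $(1-\lambda A)B^{-1}$. Then for each $v\in\mathbf C^n$ the function $U=Y^{-l}v$ satisfies
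\[
\|U\|\le C\max_{0\le i\le M}|U^{(i)}(0)|.
\]
\end{lemma}

\begin{proof}
Let $\sigma_1\le\dots\le\sigma_n$ be the eigenvalues of $B^{-1}$. We begin with two facts, valid for $|\lambda|\le2$.

First, $|Y^{-1}|\le2/\sigma_1$, and $S_\tau=\tau(\tau+Y)^{-1}$ has norm at most $2$ for every $\tau>0$. Indeed, with $G=(1+\tau B)^{-1}$ the matrix $S_\tau$ is in the two cases equal to
\[
(1-G)^{1/2}(1-\lambda G^{1/2}AG^{1/2})^{-1}(1-G)^{1/2}\quad\text{and}\quad(1-G)(1-\lambda AG)^{-1}.
\]
Second, the modulus of each eigenvalue $\zeta$ of $Y(\lambda)$ lies in one of the intervals $[\sigma_j/2,2\sigma_j]$, for otherwise $|(1-\zeta B)^{-1}|\le2$ and $1-\zeta B-\lambda A$ is invertible. If $\sigma_{i+1}>4\sigma_i$, then by continuity in $\lambda$ exactly $i$ eigenvalues have modulus at most $2\sigma_i$, and the others have modulus at least $\sigma_{i+1}/2$.

Suppose the lemma is false. Then there is a sequence of data with $\|U\|=1$ and $U^{(i)}(0)\to0$ for $i\le M$. All limits below are taken along this sequence, and we pass freely to subsequences.

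\emph{Step 1: choice of scale.} Put $U_\tau=(\tau+Y)^{-l}v=(1-S_\tau)^lU$. We have $\|U_\tau\|\le3^l$, and by Cauchy's estimates the derivatives of $U_\tau$ at $0$ of order at most $M$ tend to zero uniformly in $\tau$. Also $\|U_{\sigma_1}\|\ge3^{-l}$, since $U=(1+\sigma_1Y^{-1})^lU_{\sigma_1}$. We may assume that each $\|U_{\sigma_j}\|$ converges. Let $i$ be the largest index for which the limit is not zero. After rescaling $B$ and $v$ we have $\sigma_i=1$. Put
\[
Z=S_1=(1+Y)^{-1},\qquad\text{so that}\quad U_1=Z^lv.
\]

If $i=n$ we put $P=0$. If $i<n$, then $\sigma=\sigma_{i+1}\to\infty$, because $U_1=(1+(\sigma-1)Z)^lU_\sigma$ and $\|U_\sigma\|\to0$. We then let $P(\lambda)$ be the Riesz projection of $Y(\lambda)$ for its $n-i$ large eigenvalues. The corresponding eigenvalues of $Z$ tend to $0$, and the others have modulus at least $1/3$. By Cramer's rule the resolvent of $Z$ is uniformly bounded on the circle of radius $1/6$. Hence $P$ is analytic and uniformly bounded for $|\lambda|<2$. On the range of $P$ the operator $1-S_\sigma$ has norm at most $3$ and eigenvalues of modulus at least $1/3$, so its inverse there is uniformly bounded. From
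\[
ZP=\sigma^{-1}(1-Z)S_\sigma(1-S_\sigma)^{-1}P,\qquad PU_1=(1-Z)^l(1-S_\sigma)^{-l}PU_\sigma
\]
we conclude that
\begin{equation}\label{small}
\|ZP\|\to0\qquad\text{and}\qquad\|PU_1\|\to0.
\end{equation}

The polynomial $\Delta(\lambda)=\det(1+Y(\lambda))/\det(1+Y(0))$ has no zeros in $|\lambda|\le2$, and $\Delta^lU_1$ is a polynomial of bounded degree. So we may assume that $\Delta$, $U_1$, $Z$ and $P$ converge uniformly on the unit disc. The limit of $U_1$ is not zero, and it vanishes to order greater than $M$ at $0$. Write
\[
v=x+b,\qquad x=(1-P)v,\qquad b=Pv.
\]
Then $Z^mx=(Z+P)^{m-l}(1-P)U_1$, and $Z+P$ has a uniformly bounded inverse. Consequently each $Z^mx$ converges to a non-zero function which vanishes to order greater than $M$ at $0$.

\emph{Step 2: exterior products.} For $0\le m\le l$ put
\[
\omega_m=Zv\wedge Z^2v\wedge\dots\wedge Z^mv,\qquad\theta_m=Zb\wedge Z^2b\wedge\dots\wedge Z^mb,
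\]
with $\omega_0=\theta_0=1$. We have $\omega_m=(\wedge^mZ)(v\wedge\omega_{m-1})$. For $m\le n$ the entries of $\Delta\cdot\wedge^mZ$ are constant multiples of the minors of order $n-m$ of $1+Y$. Hence $\Delta^m\omega_m$ is a polynomial of degree at most
\begin{equation}\label{degree}
(n-1)+(n-2)+\dots+(n-m)\le M.
\end{equation}
For $m>n$ it is zero.

Let $\Theta=\max_{m\le l}\|\theta_m\|$. We may assume that each $\|\theta_m\|/\Theta$ converges. Let $j$ be the largest index for which the limit is not zero. Since $Z^lb=PU_1\to0$, we have $j<l$.

Let $1\le m_1<\dots<m_h\le l$, and let $X_\mu$ denote $ZP$ acting on the $\mu$th factor of an $h$-fold tensor product. Then $Z^{m_1}b\wedge\dots\wedge Z^{m_h}b$ is obtained by applying $\det(X_\mu^{m_\nu})$ to $b\otimes\dots\otimes b$. As a polynomial in the $X_\mu$ this determinant is divisible by $\det(X_\mu^{\nu})$. The quotient is homogeneous, and its degree is positive unless $(m_1,\dots,m_h)=(1,\dots,h)$. Apart from that case, the norm of the exterior product is therefore $o(\Theta)$ by (\ref{small}). Inserting $v=x+b$ in $\omega_m$ we obtain
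\[
\omega_m=\sum_{h=0}^m\theta_h\wedge Z^{h+1}x\wedge\dots\wedge Z^mx+o(\Theta).
\]
In particular $\omega_j=O(\Theta)$. Since $\theta_{j+1}=o(\Theta)$, we also have
\[
\omega_{j+1}=\omega_j\wedge Z^{j+1}x+o(\Theta).
\]

By (\ref{degree}) we may assume that $\omega_j/\Theta$ converges uniformly on the unit disc. Let $\hat\omega$, $\hat x$, $\hat P$ and $\hat\Delta$ be the limits of $\omega_j/\Theta$, $Z^{j+1}x$, $P$ and $\Delta$. Then $\hat\Delta^{j+1}\hat\omega\wedge\hat x$ is a polynomial of degree at most $M$ which vanishes to order greater than $M$ at $0$. So $\hat\omega\wedge\hat x=0$. However, $\hat x$ takes its values in $\ker\hat P$, and thus the component of $\hat\omega\wedge\hat x$ in $\wedge^j(\operatorname{ran}\hat P)\otimes\ker\hat P$ is
\[
(\wedge^j\hat P)\hat\omega\otimes\hat x=\bigl(\lim\theta_j/\Theta\bigr)\otimes\hat x.
\]
Neither of the two analytic factors vanishes identically, and we have reached a contradiction.
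\end{proof}

\subsection{Positivity on short intervals}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $t_0=0$, and suppose $|A|\le\delta/5$ for a small $\delta\in(0,1)$. Put $m=l(n-1)$, list the zeros of $\chi^l$ as $t_1,\dots,t_{ln}$, and set $D_j=(z-t_1)\cdots(z-t_{l+j})$. Newton's expansion of the polynomial $\chi^lu$ gives vectors $c_j$ with $u=\sum_{j=0}^mc_j/D_j$. Hence $u(z)=z^{-l}U(\delta/z)$, where
\[
U(\lambda)=\sum_{j=0}^m\delta^{-j}c_j\,\lambda^j\prod_{i=1}^{l+j}(1-\lambda t_i/\delta)^{-1}.
\]
This $U$ has the form considered in Lemma~\ref{doubling}, with $A/\delta$ in place of $A$. Its first $m+1$ Taylor coefficients are obtained from the vectors $\delta^{-j}c_j$ by a triangular matrix with unit diagonal and entries bounded in terms of $n$ and $l$. The lemma and Cauchy's estimates therefore give $\delta^{-j}|c_j|\le C'\max_{i\le M}\delta^{-i}|c_i|$, with $C'$ depending only on $n$ and $l$. Thus
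\begin{equation}\label{tail}
|c_j|\le C'\delta\max_{i\le M}|c_i|\qquad j>M.
\end{equation}
By (\ref{squares}),
\[
\langle f,r\rangle=\sum_{\nu=1}^n\sum_{i,j=0}^m\overline{(c_i)_\nu}\,(c_j)_\nu\,\Bigl\langle f,\frac1{D_iD_jE_\nu}\Bigr\rangle.
\]
The last factor is a divided difference of $f$ of order $i+j+k\le2m+k$ with nodes in $[-\delta,\delta]$. It tends uniformly to $f^{(i+j+k)}(0)/(i+j+k)!$ as $\delta\to0$. If $\gamma>0$ is the least eigenvalue of $H_N(f;0)$, we get from (\ref{tail})
\[
\langle f,r\rangle\ge(\gamma-o(1))\sum_{i=0}^M|c_i|^2,
\]
uniformly in $A$, $B$ and $v$. For small $\delta$ the inequality (\ref{def}) thus holds in the interval $(-\delta/5,\delta/5)$.
\end{proof}

\section{Local property}

Call $f$ \emph{locally $k$-tone of order $n$} if each point of $I$ has a neighborhood in which $f$ is $k$-tone of order $n$. Such a function satisfies $H_N(f)\ge0$ in all of $I$ by Theorem~\ref{main}(1). We conjecture that this condition is globally sufficient for all $k$ and $n$, which would make $k$-tonicity of order $n$ a local property. Here we prove the cases listed in Theorem~\ref{main}(3). In general we have the following weaker statement.

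\begin{proposition}\label{large}
If $H_{l(n-1)+1}(f)\ge0$, then $f$ is $k$-tone of order $n$ in $I$. In particular, this is so if $f$ is locally $k$-tone of order $n+\lfloor l/2\rfloor$.
\end{proposition}

\begin{proof}
Each term of (\ref{squares}) is a non-negative polynomial of degree at most $2l(n-1)$ divided by $\chi^{2l}E_\nu$, which has degree $2l(n-1)+k+1$. So Lemma~\ref{hankel} applies. For $n'=n+\lfloor l/2\rfloor$ we have
\[
\sum_{i=1}^{n'-1}\min(i,l)\ge l(n'-1)-\tfrac12l(l-1)\ge l(n-1),
\]
and the second statement follows from Theorem~\ref{main}(1).
\end{proof}

This covers the known cases $k\le2$ of Theorem~\ref{main}(3). In the remaining proofs $f$ is smooth with $H_N(f)\ge0$. A rational function is called \emph{admissible} if it is a sum of fractions $p/D$ as in Lemma~\ref{hankel} with $m=M$. Its pairing with $f$ is then non-negative. We must show that $\langle f,r\rangle\ge0$ in (\ref{r}). By density and a unitary change of basis we may assume
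\[
A=\operatorname{diag}(a_1,\dots,a_n),\quad a_1<\dots<a_n,\qquad B>0,\qquad v_1,\dots,v_n>0.
\]
We write $x_j=(z-a_j)^{-1}$.

\subsection{Functions of order two}

\begin{proof}[Proof of Theorem~\ref{main}(3) for $n=2$]
Here $M=1$. Put $Y=B^{-1/2}(z-A)B^{-1/2}$. We scale $v$ so that $B^{-1/2}v$ is a unit vector, and write $Y$ in an orthonormal basis beginning with this vector. Then $r$ is the coefficient of $s^k$ in
\[
\bigl((Y-s)^{-1}\bigr)_{11}=\frac1{Y_{11}-s}+\frac{Y_{12}Y_{21}}{(Y_{11}-s)\det(Y-s)}.
\]
We have $Y_{11}=c(z-t)$ with $c>0$ and $t\in[a_1,a_2]$. The first term thus contributes a positive multiple of $(z-t)^2/(z-t)^{k+3}$. In the second term $Y_{12}Y_{21}$ is a non-negative polynomial of degree at most $2$, and
\[
\frac1{\det(Y-s)}=x_1x_2\det B\,\sum_{j\ge0}\frac{(s^2|B_{12}|^2x_1x_2)^j}{\bigl((1-sB_{11}x_1)(1-sB_{22}x_2)\bigr)^{j+1}}.
\]
So the second term contributes $Y_{12}Y_{21}$ times a homogeneous polynomial of degree $k+3$ in $x_1$, $x_2$ and $(z-t)^{-1}$ with non-negative coefficients. Hence $r$ is admissible.
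\end{proof}

\subsection{Local property for $3$-tone and $4$-tone functions}

For $k=3,4$ we have $M=2n-3$, while the numerators of the functions $u_\nu$ in (\ref{squares}) have degree up to $2n-2$. We have to remove one zero, and we do so by the following observation. Let $a<a'$, and let $\zeta$ lie in the closed disc with diameter $[a,a']$. Then $z-\zeta=\mu(z-a)+\mu'(z-a')$ with $\mu=(a'-\zeta)/(a'-a)$ and $\mu'=(\zeta-a)/(a'-a)$, and $\re\mu\bar\mu'\ge0$. So all coefficients in
\begin{equation}\label{disc}
\begin{split}
(z-\zeta)(z-\bar\zeta)={}&|\mu|^2(z-a)^2+2\re(\mu\bar\mu')(z-a)(z-a')\\&+|\mu'|^2(z-a')^2
\end{split}
\end{equation}
are non-negative.

Let $q$ be a real polynomial of degree at most $2n-2$. We call $\psi=q/\chi^2$ \emph{reducible} if $q$ has a zero in the closed disc with diameter $[a_1,a_n]$. In that case $q^2=(z-\zeta)(z-\bar\zeta)p$ with $p\ge0$ of degree at most $2M$, and each of the three products in (\ref{disc}) cancels against two factors of $\chi^4$. Hence $\psi^2$ is admissible when $k=3$, and $\psi^2/(z-t)$ is admissible for every $t\in I$ when $k=4$.

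\begin{lemma}\label{residues}
Suppose that $\psi=q/\chi^2$ is not reducible and that $q>0$ on $[a_1,a_n]$. Then
\[
\rho_i=\sum_{j>i}\operatorname{Res}_{a_j}\psi\le0\qquad i=1,\dots,n-1.
\]
\end{lemma}

\begin{proof}
A polynomial of degree at most one which is positive on $[a_1,a_n]$ is a positive combination of $z-a_1$ and $a_n-z$. For $\zeta$ outside the disc, the middle coefficient in (\ref{disc}) is negative. By factorizing $q$ we see that it is a non-negative combination of the polynomials $(z-a_1)^i(a_n-z)^{2n-2-i}$. Each of these is a limit of polynomials which are positive on $[a_1,a_n]$ and have $2n-2$ distinct real zeros. Since $\rho_i$ is linear in $q$, we may assume that $q$ has such zeros $z_1,\dots,z_{2n-2}$.

The residues of $\psi$ add up to zero, so
\[
\psi=\sum_{j=1}^nc_jx_j^2+\sum_{i=1}^{n-1}\rho_i(x_{i+1}-x_i),\qquad x_{i+1}-x_i=\int_{a_i}^{a_{i+1}}\frac{dt}{(z-t)^2},
\]
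with $c_j>0$. We use Borchardt's identity \cite{Bo}
\[
\det\Bigl(\frac1{(z_i-t_j)^2}\Bigr)=\det\Bigl(\frac1{z_i-t_j}\Bigr)\operatorname{per}\Bigl(\frac1{z_i-t_j}\Bigr).
\]
For $a_1\le t_1<\dots<t_{2n-2}\le a_n$ the Cauchy determinant has a fixed strict sign. So has the permanent, because each row has a fixed sign. By integration, the matrix of values of the $2n-1$ functions $x_1^2,\ x_2-x_1,\ x_2^2,\ \dots,\ x_n^2$ at the points $z_i$ has all its maximal minors of the same strict sign. By Cramer's rule its null vector $(c_1,\rho_1,c_2,\dots,c_n)$ alternates in sign.
\end{proof}

From now on we regard $\mathbf C^n$ as a real Euclidean space with inner product $e\cdot e'=\re e^*e'$. Let $b_1,\dots,b_n$ be the columns of $B^{1/2}$, and for real $z$ put
\[
w=B^{1/2}RBRv=\sum_{i,j}x_ix_jB_{ij}v_j\,b_i.
\]
Then $r=w\cdot w$ for $k=3$, and $r=\sum_jx_j|b_j^*w|^2$ for $k=4$. For each vector $e$, the function $e\cdot w$ has the form $q/\chi^2$, and $q(a_j)$ is a positive multiple of $e\cdot b_j$. In particular
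\begin{equation}\label{perp}
e\cdot w\text{ is reducible if }e\cdot b_j=0\text{ for some }j.
\end{equation}

Given an index $m$ we write
\[
b_m\cdot w=\sum_{i,j}C_{ij}x_ix_j,\qquad C_{ij}=\re(B_{mi}B_{ij})\,v_j,
\]
and introduce the four numbers
\[
\begin{aligned}
\alpha&=\sum_{i<m<j}\frac{C_{ij}}{a_j-a_i},&\qquad V_+&=\sum_{j>m}\frac{C_{mj}}{a_j-a_m},\\
\beta&=\sum_{i<m<j}\frac{C_{ji}}{a_j-a_i},&\qquad V_-&=\sum_{i<m}\frac{C_{mi}}{a_m-a_i}.
\end{aligned}
\]

\begin{lemma}\label{bad}
Suppose that $b_m\cdot w$ is not reducible. Then $\re B_{mj}>0$ for all $j$, the index $m$ is neither $1$ nor $n$, and
\[
\alpha+\beta+V_+\le0,\qquad\alpha+\beta+V_-\le0.
\]
\end{lemma}

\begin{proof}
The numerator of $b_m\cdot w$ is positive at $a_m$, hence on all of $[a_1,a_n]$. So $\re B_{mj}>0$, and therefore $C_{mj}>0$, for every $j$. Also $C_{jm}=|B_{mj}|^2v_m\ge0$. If $m<n$, Lemma~\ref{residues} gives
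\[
0\ge\rho_m=\sum_{i\le m<j}\frac{C_{ij}+C_{ji}}{a_j-a_i}\ge\alpha+\beta+V_+.
\]
This excludes $m=1$, since then $\alpha=\beta=0$ and $V_+>0$. In the same way $0\ge\rho_{m-1}\ge\alpha+\beta+V_-$, which excludes $m=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3) for $k=3$]
We have $r=\sum_e(e\cdot w)^2$, where $e$ runs through a real orthonormal basis containing $b_1/|b_1|$. Each $e\cdot w$ is reducible by (\ref{perp}) or by Lemma~\ref{bad}. So $r$ is admissible.
\end{proof}

For $k=4$ we cannot choose the basis freely. A term $x_m|b_m^*w|^2$ which is not covered by reducibility will instead be shared between the terms to its left and those to its right.

\begin{lemma}\label{share}
Let $k=4$ and $\theta>0$, and suppose that $b_m\cdot w$ is not reducible. If $\alpha+\theta V_+\le0$, then
\[
\sum_{j<m}x_j|b_j^*w|^2+\theta x_m|b_m^*w|^2
\]
is admissible. If $\beta+\theta V_-\le0$, the same holds with the sum taken over $j>m$.
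\end{lemma}

\begin{proof}
Put $\theta_j=1$ for $j<m$ and $\theta_m=\theta$. We regard $P_j=b_jb_j^*$ as a real symmetric operator and set $W=\sum_{j\le m}\theta_jx_jP_j$. The function in question is
\[
w\cdot Ww=w\cdot W'w+\Phi^2/h,
\]
where
\[
h=b_m\cdot Wb_m,\qquad\Phi=b_m\cdot Ww,\qquad W'=W-(Wb_m)(Wb_m)^T/h,
\]
the transpose referring to the real inner product. All coefficients in $h=\sum_{j\le m}\theta_j|B_{mj}|^2x_j$ are positive. Hence $h=c\hat\chi/\chi_m$, where $c>0$, $\chi_m=(z-a_1)\cdots(z-a_m)$, and $\hat\chi$ is monic of degree $m-1$ with one zero between each two consecutive zeros of $\chi_m$.

The function $W'$ vanishes at infinity, and it has at most simple poles, at the zeros of $\chi_m\hat\chi$. Its residues are positive semi-definite. At $a_j$ this is the Cauchy--Schwarz inequality for $P_j$, and at a zero of $\hat\chi$ it holds because $h$ has a negative derivative. The residues annihilate $b_m$, since $W'b_m=0$. So $w\cdot W'w$ is a sum of terms $(e\cdot w)^2/(z-t)$ with $e\cdot b_m=0$ and $t\in I$. It is admissible by (\ref{perp}).

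We next write $\Phi=Q/(\chi^2\chi_m)$, where $Q$ is real and $\deg Q\le2n+m-3$. For $j\le m$, the coefficient of $x_j^3$ in the principal part of $\Phi$ at $a_j$ is $\theta_jB_{jj}^2v_j\re B_{mj}>0$. Thus $Q$ has a zero $t_j\in(a_j,a_{j+1})$ for each $j<m$, and $Q(a_m)>0$. For $\nu>m$, the coefficient of $x_\nu^2$ in the principal part at $a_\nu$ is $B_{\nu\nu}$ times
\[
\sum_{j\le m}\frac{\theta_jC_{j\nu}}{a_\nu-a_j}.
\]
These numbers add up to $\alpha+\theta V_+\le0$. So $Q(a_\nu)\le0$ for some $\nu>m$, and $Q$ has one more zero $t_m\in(a_m,a_\nu]$. Consequently
\[
\frac{\Phi^2}h=\frac{Q_0^2\,(z-t_1)^2\cdots(z-t_m)^2}{c\,\chi^4\chi_m\hat\chi},\qquad\deg Q_0\le2n-3=M.
\]
We expand each $(z-t_j)^2$ by (\ref{disc}), using the endpoints of the interval in which $t_j$ was found. No point is an endpoint of more than two of these intervals, so all the resulting products divide $\chi^4$. After cancellation the denominators have degree $4n-1=2M+5$. Hence $\Phi^2/h$ is admissible.

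For the second statement we use the indices $j\ge m$ in $W$. Then $\Phi$ tends to $-\infty$ as $z$ increases to $a_m$. For $\nu<m$ the coefficients of $x_\nu^2$, divided by $B_{\nu\nu}$, add up to $-(\beta+\theta V_-)\ge0$. The additional zero is therefore found in some interval $[a_\nu,a_m)$, and the rest is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3) for $k=4$]
Put $\Lambda_j=\langle f,x_j|b_j^*w|^2\rangle$, and suppose that $\langle f,r\rangle=\Lambda_1+\dots+\Lambda_n<0$. Let $m$ be the first index with $\Lambda_1+\dots+\Lambda_m<0$, and set $S=\sum_{j<m}\Lambda_j$ and $T=\sum_{j>m}\Lambda_j$. Then
\[
S\ge0,\qquad S+\Lambda_m<0,\qquad S+\Lambda_m+T<0.
\]
We have $|b_m^*w|^2=(b_m\cdot w)^2+(ib_m\cdot w)^2$, and $ib_m\cdot w$ is reducible by (\ref{perp}). Since $\Lambda_m<0$, the function $b_m\cdot w$ is not reducible, so Lemmas~\ref{bad} and~\ref{share} apply.

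If $\beta\ge0$, then $\alpha+V_+\le0$, and hence $S+\Lambda_m\ge0$. If $\alpha\ge0$, then $\beta+V_-\le0$, and hence $\Lambda_m+T\ge0$. Both conclusions are impossible. So $\alpha$ and $\beta$ are negative, and $\theta=\alpha/(\alpha+\beta)$ lies in $(0,1)$. Now
\[
\begin{aligned}
\alpha+\theta V_+&=\theta(\alpha+\beta+V_+)\le0,\\
\beta+(1-\theta)V_-&=(1-\theta)(\alpha+\beta+V_-)\le0.
\end{aligned}
\]
Lemma~\ref{share} gives $S+\theta\Lambda_m\ge0$ and $(1-\theta)\Lambda_m+T\ge0$. Adding these inequalities we again obtain a contradiction.
\end{proof}

\begin{corollary}
Let $k\le4$ or $n=2$. A function which is locally $k$-tone of order $n$ in $I$ is $k$-tone of order $n$ in $I$. In these cases the class $C^{2N+k-4}$ in Theorem~\ref{main}(1) cannot be replaced by $C^{2N+k-3}$.
\end{corollary}

\begin{proof}
The condition $H_N(f)\ge0$ is local. For the last statement take a polynomial $g$ with $H_N(g;t_0)$ positive definite, and put $f(t)=g(t)+\varepsilon\max(t-t_0,0)^{2N+k-3}$. Near $t_0$ the second term adds to $H_N$ a bounded matrix function of size $O(\varepsilon)$, together with a positive point mass in the last diagonal entry. For small $\varepsilon>0$ we thus have $H_N(f)\ge0$ in an interval around $t_0$, but $f$ is not of class $C^{2N+k-3}$ there.
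\end{proof}

\end{document}
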